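\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[Birational classification of the moduli spaces]{Vector bundles and Fourier--Mukai transforms for elliptic surfaces:\\ The birational classification of the moduli spaces}
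\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction.}

Let $S$ be a simply connected projective elliptic surface of Kodaira dimension one, with general fiber $f$. Let $M$ be the moduli space of semistable sheaves on $S$ of rank $r$, with given $c_1$ and large $c_2$, and put $h=\gcd(r,c_1\cdot f)$. In his work on the smooth classification of elliptic surfaces, Friedman \cite{F1,F2} found two kinds of behavior in rank two. If $h=1$, then $M$ is birational to a Hilbert scheme of points on another elliptic surface; Bridgeland \cite{B} extended this to every rank. If $h=2$, then an open subset of $M$ is fibered in Jacobians of spectral curves, and the multiple fibers make the fibers of the spectral map disconnected. These descriptions do not say which of the moduli spaces are birational to each other, or how much of $S$ can be recovered from $M$.

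We answer both questions, in every rank and every fiber degree, for nodal surfaces with $p_g>0$. \emph{Two such moduli spaces, on surfaces $S$ and $S'$, are birational if and only if an equivalence or anti-equivalence from $D^b(S)$ to $D^b(S')$ carries one Chern character to the other. If $h\geq 2$, every birational map between them is induced by such a functor.} In particular the function field of a single moduli space determines the derived category of $S$, the multiplicities of the multiple fibers, and the integer $h$. We also obtain the converse to the theorem of Friedman and Bridgeland: for $h\geq2$, $M$ is not birational to a Hilbert scheme of points on any surface. Our method uses holomorphic $2$-forms, and it does not settle the case of Dolgachev surfaces, where $p_g=0$.

For $K3$ surfaces, the corresponding classification is due to Bayer and Macr\`\i\ \cite{BaM}, and Yoshioka \cite{Y} has shown that all birational maps come from Fourier--Mukai transforms when the Picard number is one. The $K3$ theory rests on the Hodge theory of hyperk\"ahler manifolds, which is not available in general here. We use instead the Torelli theorem for the spectral curves. The spectral construction comes from \cite{F1,F2,FMW}, and its twisted form from \cite{C,DP}. Passing to a root stack in order to remove the ramification of a Brauer class is a device taken from \cite{L}. Torsors under the Jacobian of a linear system have been compared with Brauer classes in \cite{HM,HP}. The new points are that the Jacobian fibration can be read off from the function field of $M$, and that its generic fiber determines the spectral surface together with its orbifold structure and its gerbe.

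The paper is arranged as follows. In Section 1 we construct an orbifold elliptic surface $\cJ$ whose twisted derived category is $D^b(S)$, and we study linear systems on its coarse space $J$. In Section 2 we show that $M$ is birational to a torsor under a family of Jacobians over a weighted projective space. This space is a finite cover of the linear system of spectral curves, and its degree accounts for the extra components found in \cite{F2}. In Section 3 we prove that birational maps preserve the fibration. The main results are stated and proved in Section 4.

\section{The spectral surface.}

We work over $\C$. Throughout, $\pi\colon S\to\PP^1$ is a simply connected, relatively minimal, projective elliptic surface with $p_g>0$ which is not a $K3$ surface. We assume that $S$ is \emph{nodal}: its multiple fibers have smooth reduction, and its other singular fibers are irreducible with one node. There are at most two multiple fibers, $m_1F_1$ and $m_2F_2$, and $\gcd(m_1,m_2)=1$. We allow $m_i=1$, in which case $F_i$ is a smooth fiber. The \emph{class} of a sheaf means its Chern character. Note that a line bundle on $S$ is determined by its class.

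Let $\cB$ be the orbifold $\PP^1$ with a point of order $m_i$ under $F_i$. The map $S\to\cB$ is representable and flat, and its geometric fibers are integral curves of arithmetic genus one. Over the $i$th orbifold point the fiber is an \'etale cover $\tilde F_i\to F_i$. A generator of $\mu_{m_i}$ acts on $\tilde F_i$ by a translation $\tau_i$ of order $m_i$.

Fix coprime integers $r_0>0$ and $d_0$. Let $\cJ\to\cB$ be the relative moduli space of stable sheaves of rank $r_0$ and degree $d_0$ on the fibers of $S\to\cB$. The corresponding moduli stack is a $\mathbb G_m$-gerbe over $\cJ$. We write $D^b(\cJ,\alpha)$ for the derived category of twisted sheaves of weight opposite to that of the universal sheaf.

\begin{proposition}\label{FM}
The universal sheaf defines an equivalence $\Phi\colon D^b(\cJ,\alpha)\to D^b(S)$, compatible with base change in $\cB$. On each geometric fiber, it identifies the sheaves of length $h$ with the semistable torsion free sheaves of rank $hr_0$ and degree $hd_0$.
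\end{proposition}

\begin{proof}
The functor and its adjoint commute with \'etale base change, so the assertions are \'etale local on $\cB$. Locally $S$ is a Weierstrass fibration. There, a composition of the Poincar\'e transform and of twists by line bundles gives an equivalence with the stated effect on the fibers \cite{BK1,BK2}. It identifies $\cJ$ with $S$, and its kernel is a universal sheaf.
\end{proof}

Bridgeland's transforms \cite{B} are the cases in which $\cJ$ is a scheme and $\alpha$ is trivial. In general, put
\[
a_i=\gcd(d_0,m_i),\qquad n_i=m_i/a_i .
\]
Let $w$ be the class on $S$ of a bundle of rank $r_0$ and degree $d_0$ on a general fiber.

\begin{lemma}\label{local}
\textup{(i)} The coarse space $J$ of $\cJ$ is a simply connected nodal elliptic surface with $p_g(J)=p_g(S)$ and with multiple fibers $n_1G_1$ and $n_2G_2$. The stack $\cJ$ is the root stack of $J$ of order $a_i$ along $G_i$.

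\textup{(ii)} Let $\cG_i\subset\cJ$ be the reduced preimage of $G_i$. The simple twisted sheaves supported at points of $\cG_i$ are parametrized by a connected \'etale $\Z/a_i$-cover $\hat G_i\to G_i$, whose Galois group is generated by $\otimes\,\cO(\cG_i)$. Their images under $\Phi$ are the stable bundles on $F_i$ of rank $r_0n_i$ and degree $d_0/a_i$. These have class $w/a_i$.
\end{lemma}

\begin{proof}
Away from the orbifold points, $J$ is locally isomorphic to $S$ over the base. Over a chart at the $i$th point, the determinant identifies $\cJ$ with the relative $\Pic^{d_0}$. A generator of $\mu_{m_i}$ acts on its central fiber by the translation $d_0\tau_i$, which has order $n_i$. So $\mu_{a_i}$ acts by reflections in the central fiber, and $\mu_{m_i}/\mu_{a_i}$ acts freely on the quotient. Thus $J$ has the same Euler number as $S$ and coprime multiplicities $n_1,n_2$, and (i) follows.

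By Proposition \ref{FM}, twisted sheaves of finite length on $\cG_i$ correspond to equivariant semistable bundles of slope $d_0/r_0$ on $\tilde F_i$. These are the semistable bundles on $F_i$ of slope $(d_0/a_i)/(r_0n_i)$, a fraction in lowest terms. By Atiyah's classification the simple objects are parametrized, through their determinants, by the connected curve $\hat G_i=\Pic^{d_0/a_i}(F_i)$. On the other hand, the simple twisted sheaves at a given point of $G_i$ form a torsor under the character group of $\mu_{a_i}$.
\end{proof}

Call an irreducible curve in $J$ \emph{horizontal} if it is not contained in a fiber, and put $J^*=J\setminus(G_1\cup G_2)$. Let $L_0$ be a line bundle on $J$ with $L_0\cdot f=h\geq2$, and set
\[
L=L_0(\ell f),\qquad P=|L|,\qquad e_i=L\cdot G_i=h/n_i .
\]
Since $L_0$ is relatively ample, the following hold for $\ell\gg0$. The bundle $L$ is ample and has no higher cohomology. The map $H^0(L)\to\bigoplus_iH^0(L|G_i)$ is onto, and $L(-G_1-G_2-f)$ is generated on $J^*$ by its global sections. Finally,
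\begin{equation}\label{big}
L\cdot D>2h\quad\text{for every horizontal curve }D.
\end{equation}

\begin{lemma}\label{members}
For $\ell\gg0$, the general member of $P$ is smooth, connected and transverse to $G_1$ and $G_2$. Outside a subset of $P$ of codimension at least two, a singular member either has a single node and no other singularity, or is the transverse union of a smooth curve and a smooth fiber, with $h=2$. Such a member has exactly one horizontal component.
\end{lemma}

\begin{proof}
Let $G$ be the reduction of a fiber. For $\ell\gg0$, the space $H^0(L)$ surjects onto $H^0(L|3G)$, and it does so for any two fibers at once. The successive terms $s_j\in H^0(L(-jG)|G)$, $j=0,1,2$, of a section along $G$ can therefore be chosen freely. Recall that a line bundle of degree at least two on $G$ has no base points.

Suppose first that $G$ is a smooth nonmultiple fiber. If $s_0\ne0$, a singular point on $G$ is a multiple zero of $s_0$ at which a further condition on $s_1$ holds. This has codimension two. At a double zero, failure to be a node is one more condition, on $s_2$. The $s_0$ with a triple zero or with two multiple zeros already have codimension at least two. The condition $s_0=0$ has codimension $h$, and it is one more condition that $s_1$ should not have simple zeros. So on this fiber, singularities occur in codimension at least two, and those not listed in codimension at least three. Letting $G$ vary lowers these numbers by one.

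Finitely many fibers remain. If $L\cdot G\geq2$, the same count shows that singularities on $G$ occur in codimension at least two. At the node of a nodal fiber we use that $s_0$ would have to vanish twice on both branches. If $L\cdot G=1$, the curve is smooth along $G$ unless $s_0=0$, and in that case it has a single node on $G$ unless also $s_1=0$. Since the conditions on two fibers are independent, singularities on two different fibers occur in codimension at least two. Transversality to $G_i$ holds because a general $s_0$ has simple zeros.

If one of the listed curves were $C_1+C_2$, with both parts containing a horizontal curve, then $C_1\cdot C_2\le2$. But $C_j^2>2$ by (\ref{big}), and this contradicts the Hodge index theorem.
\end{proof}

Let $g$ be the genus of a smooth $C\in P$ and let $N=\dim P$. Both tend to infinity with $\ell$. The Riemann--Roch theorem and the canonical bundle formula give
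\begin{equation}\label{gN}
g-N=K_J\cdot L+1-p_g=(p_g-1)(h-1)+\sum_i(n_i-1)e_i .
\end{equation}
Thus $g>N$ unless $J$ is a $K3$ surface, in which case $g=N$.

\begin{lemma}\label{monodromy}
For $\ell\gg0$, the monodromy group of the smooth members of $P$ is Zariski dense in $\operatorname{Sp}(H^1(C;\Q))$. In particular the Jacobian of a very general member has endomorphism ring $\Z$.
\end{lemma}

\begin{proof}
The system $P$ has one base point on $G_i$ if $e_i=1$, and no others. At such a point the tangent direction varies, since $L(-G_i)|G_i\not\cong L|G_i$. Hence two general members meet transversally. Blowing up their intersection gives a fibration with nodal fibers and a section. Its total space is simply connected, so its vanishing cycles generate $H_1(C;\Z)$. By Lemma \ref{members}, each local monodromy is the transvection in a vanishing cycle or its square; in the second case of the lemma the two vanishing cycles are homologous up to sign.

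Join two nonzero vanishing classes when their intersection number is nonzero. The connected components of the resulting graph span mutually orthogonal sublattices $\Lambda_j$, and $H_1(C;\Z)=\bigoplus\Lambda_j$. By \cite[5.11]{D}, the Zariski closure of the monodromy group of the pencil is $\prod\operatorname{Sp}(\Lambda_j\otimes\Q)$. The $\Lambda_j\otimes\Q$ are then absolutely irreducible and pairwise nonisomorphic local systems, so they are sub-Hodge structures. A Jacobian is not a product of principally polarized abelian varieties, and so there is only one $\Lambda_j$.
\end{proof}

\section{Description of the general bundle.}

Fix an ample divisor $H$ on $S$, a rank $r$ and a class $c_1$. Let $v$ be the class with invariants $(r,c_1,c_2)$, and let $M=M(S,H;v)$ be the reduced moduli space of Gieseker semistable sheaves of class $v$. We need the following theorem of Gieseker and Li \cite{GL} and O'Grady \cite{OG}.

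\begin{theorem}\label{GLO}
Let $r\geq2$, and let a finite set of divisors $D$ on $S$ be given. For $c_2\gg0$, the space $M$ is nonempty and irreducible. Its general point is a stable vector bundle $E$ such that $H^2(\ad E\otimes\cO_S(-D))=0$ for all the given $D$.
\end{theorem}

Put $d=c_1\cdot f$ and write $(r,d)=h(r_0,d_0)$ with $h=\gcd(r,d)$. \emph{In this section and the next we assume that $h\geq2$.} We use the equivalence $\Phi$ attached to $(r_0,d_0)$.

\begin{definition}
A sheaf of class $v$ is \emph{regular} if it is of the form $\Phi(\cN)$, where $\cN$ is a twisted line bundle on the preimage $\cC\subset\cJ$ of a smooth horizontal curve $C\subset J$ transverse to $G_1$ and $G_2$. We call $C$ its \emph{spectral curve}.
\end{definition}

Regular sheaves are simple, and regularity is an open condition in families.

For any $E$ of class $v$, the twisted complex $\Phi^{-1}(E)$ has rank zero, so its determinant is an untwisted line bundle $L$ on $\cJ$. Two objects of class $v$ differ in $K(S)$ by a zero-cycle of degree zero. For $x\in S$ general, $\Phi^{-1}(\cO_x)$ is a bundle of rank $r_0$ on a fiber, shifted by one. Since $\Pic\cJ$ is discrete, $\det\Phi^{-1}(\cO_x)=\cO(-r_0f)$ for every $x$. Hence $L$ depends only on $v$, and increasing $c_2$ by one replaces $L$ by $L(r_0f)$.

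\begin{proposition}\label{general}
For $c_2\gg0$, the line bundle $L$ is pulled back from $J$, the conclusions of Section \textup{1} hold for it, and the general point of $M$ is regular.
\end{proposition}

\begin{proof}
Let $M^0\subset M$ be the open set of stable bundles satisfying the vanishing in Theorem \ref{GLO} for $D=0,f,F_1,F_2$. For every reduced fiber $F$, restriction to $F$ is a smooth map from the deformations of $E\in M^0$ to the deformations of $E|F$ with fixed determinant.

Call a bundle on a geometric fiber of $S\to\cB$ \emph{cyclic} if it is semistable and corresponds under Proposition \ref{FM} to the structure sheaf of a subscheme. This is an open condition. On a smooth fiber the noncyclic bundles have codimension at least two. Indeed, the locus with a destabilizing subbundle of rank $r_1$ and degree $d_1$ has codimension at least $rd_1-r_1d\geq h$. The semistable noncyclic locus has codimension three, as does the set of nonregular matrices. Since the fibers move in one parameter, a general $E\in M^0$ is cyclic on every smooth nonmultiple fiber.

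On a nodal fiber, or on $F_i$, the stack of bundles with given rank and determinant is irreducible. It contains bundles which are cyclic (on $\tilde F_i$ in the second case): take a direct sum of general stable bundles of the given slope, and correct the determinant by a twist. So a general $E$ is cyclic on all geometric fibers.

It follows that $\Phi^{-1}(E)$ is a twisted line bundle on a divisor $\cC\subset\cJ$ which is finite and flat over $\cB$. This divisor is the preimage of a curve in $J$, so $L=\cO(\cC)$ comes from $J$. It has fiber degree $h$, and Section 1 applies once $c_2$ is large. Finally $H^2(\cO_\cC)=0$, so the twisted line bundle deforms along with $\cC$ to a general member of $|L|$. Thus $E$ has a regular deformation.
\end{proof}

From now on $c_2$ is large enough for Proposition \ref{general} to hold and for $g>5$. The required bound depends only on $(S,H,r,c_1)$.

The spectral curve does not determine the restriction of a regular sheaf $E=\Phi(\cN)$ to $F_i$. That restriction is the direct sum of the $e_i$ stable bundles obtained from the fibers of $\cN$ over $C\cap G_i$. They form a divisor $D_i$ on $\hat G_i$ lifting $C\cap G_i$. The product of their determinants is $\det E|F_i$, which is fixed. By Abel's theorem, $D_i$ lies in a fixed complete linear system $\PP(\hat V_i)$ of degree $e_i$ on $\hat G_i$.

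Put $V_i=H^0(L|G_i)$. The norm map $\hat V_i\to V_i$ is finite, surjective, and homogeneous of degree $a_i$. Let $V_0=H^0(L(-G_1-G_2))$, and choose a splitting $H^0(L)=V_0\oplus V_1\oplus V_2$. We obtain a finite map
\[
\hat V=V_0\oplus\hat V_1\oplus\hat V_2\longrightarrow H^0(L).
\]
Let $\hat P$ be the weighted projective space obtained by giving the three summands the weights $a_1a_2$, $a_2$, $a_1$. The induced map $\hat P\to P$ is finite. Because $a_1$ and $a_2$ are coprime, $\mathbb G_m$ acts freely where the last two components are nonzero, and the corresponding points of $\hat P$ are exactly the triples $(C,D_1,D_2)$ with $D_i\in\PP(\hat V_i)$ lifting $C\cap G_i$. Thus $\hat P\to P$ is \'etale over the curves transverse to $G_1$ and $G_2$, and has degree
\[
a_1^{e_1-1}a_2^{e_2-1}.
\]
For example, let $r=2$, $m_1$ even and $d=m_1m_2$. Then $e_1=1$, $e_2=2$ and $a_2=m_2$. The degree is $m_2$, which is the number of components found in \cite[II, Theorem 3.8]{F2}.

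\begin{theorem}\label{structure}
The regular sheaves of class $v$ form an irreducible family, birational to $M$. By means of $E\mapsto(C,D_1,D_2)$, it is a torsor under the relative Jacobian of the spectral curves over a dense open subset of $\hat P$.
\end{theorem}

\begin{proof}
The family is smooth over $P$, since $H^2(\cO_\cC)=0$, and hence it is smooth over $\hat P$. Two twisted line bundles on $\cC$ differ by an element of $\Pic\cC$. Such an element can be written uniquely as $A(\sum k_y\tilde y)$. Here $A\in\Pic C$, the $\tilde y$ are the reduced points of $\cC$ over the points $y\in C\cap G_i$, and $0\leq k_y<a_i$.

By Lemma \ref{local}, twisting by this element moves the point of $D_i$ over $y$ by $k_y\in\Z/a_i$. So it preserves $D_1$ and $D_2$ if and only if all $k_y$ vanish. It then changes the class by $(\deg A)w$. Therefore every nonempty fiber over $\hat P$ is a torsor under $\Jac(C)$. Since $\hat P$ is irreducible, so is the family, and it is birational to $M$ by Proposition \ref{general}.
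\end{proof}

Let $K=\C(\hat P)$ and let $C_K\subset J_K$ be the generic spectral curve. Let $\Gamma\subset\hat P\times J$ be its closure, so that $\C(\Gamma)=K(C_K)$.

\begin{lemma}\label{universal}
\textup{(i)} $\Gamma\times\mathbb A^1$ is birational over $J$ to $J\times\mathbb A^N$.

\textup{(ii)} For every open set $J^0\subset J^*$, the map $\Pic J^0\to\Pic(C_K\cap J^0_K)$ is onto. Every smooth reduced fiber of $J$ meets $C_K$ in a single reduced closed point.

\textup{(iii)} If $\beta\in\Br K$ and $\gamma\in\Br\C(J)$ have the same image in $\Br\C(\Gamma)$, then $\beta$ and $\gamma$ are both trivial.
\end{lemma}

\begin{proof}
The field $\C(\hat V)$ is of the form $K(z)$. Passing from $K$ to $K(z)$ does not change the Picard group of a smooth curve, and is injective on Brauer groups. We may therefore work with the universal curve $\hat\Gamma\subset\hat V\times J^*$. Since $V_0$ generates $L$ on $J^*$, the equation of $\hat\Gamma$ can be solved, locally on $J^*$, for one of the coordinates on $V_0$. So $\hat\Gamma\to J^*$ is a Zariski locally trivial bundle of affine spaces.

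This proves (i) and (ii), except for the assertion about the fibers $G_i$. For these, observe that the zero locus of the universal section in $\hat V_i\times\hat G_i$ has only one component dominating $\hat V_i$. It is a vector bundle over $\hat G_i$ if $e_i\geq2$, and a copy of $\hat V_i$ if $e_i=1$.

To prove (iii), let $Z\subset\hat V$ be a prime divisor. Its image in $H^0(L)$ is a hypersurface. By Lemma \ref{members}, the curve over a general point of $Z$ is reduced and has a unique horizontal component. These components sweep out a prime divisor $\tilde Z\subset\hat\Gamma$. It has multiplicity one in the pullback of $Z$, and its generic fiber over $Z$ is geometrically irreducible.

The divisor $\tilde Z$ dominates $J$. Otherwise all the sections in question would vanish on a fixed horizontal curve $D$. This imposes at least two conditions, because some section of $L(-f)$ does not vanish on $D$. Consequently $\gamma$ has no residue along $\tilde Z$.

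The residue of $\beta$ along $Z$ therefore lies in the kernel of
\[
H^1(\C(Z),\Q/\Z)\to H^1(\C(\tilde Z),\Q/\Z).
\]
This map is injective, because $\C(Z)$ is algebraically closed in $\C(\tilde Z)$. So $\beta$ is unramified on the affine space $\hat V$, and hence is trivial. By (i), $\gamma$ is then trivial as well.
\end{proof}

\section{Invariance of the Jacobian fibration.}

Let $M'=M(S',H';v')$ be a second moduli space satisfying the assumptions of Section 2. We mark everything attached to it with a prime. This section is devoted to the following result.

\begin{theorem}\label{invariance}
Every birational map $M\dashrightarrow M'$ takes the general fiber of $M\dashrightarrow\hat P$ to a fiber of $M'\dashrightarrow\hat P'$, and so induces an isomorphism $K\cong K'$.
\end{theorem}

Let $X$ be a smooth projective model of $M$. We shall describe the fibration in terms of the differential forms on $X$.

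\begin{lemma}\label{forms}
We have $h^{1,0}(X)=0$ and $h^{2,0}(X)=p_g$. Along a general fiber of $X\dashrightarrow\hat P$, the kernel of a nonzero holomorphic $2$-form has rank $g-N$, is tangent to the fiber, and is invariant under translation.
\end{lemma}

\begin{proof}
Choose a small open set $B\subset\hat P$. Let $U\to B$ be the torsor of Theorem \ref{structure}, let $A\to B$ be the relative Jacobian, and let $\Gamma_B\to B$ be the family of curves. Multiplication by the order of the torsor gives a fiberwise isogeny $U\to A$. There is also the map $\Gamma_B\to A$ given by $x\mapsto(2g-2)x-K_C$.

By Lemma \ref{monodromy}, the monodromy invariants in the second cohomology of a fiber of $A$ are spanned by the polarization. The Leray spectral sequences then show that both maps induce isomorphisms on $H^1(\,\cdot\,;\Q)$ and on $H^2(\,\cdot\,;\Q)$. The holomorphic $p$-forms on a smooth compactification make up the $(p,0)$ part of $W_pH^p$. Hence, for $p=1,2$, the two maps identify the holomorphic $p$-forms on $X$ with those on a model of $\Gamma$. By Lemma \ref{universal}(i), these are the holomorphic $p$-forms on $J$.

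Let $\omega$ correspond to $0\neq\sigma\in H^0(K_J)$. The restriction of $\omega$ to a fiber $U_b$ is an invariant class of type $(2,0)$, and so it vanishes. Contraction with $\omega$ therefore defines a map $T_bB\to H^0(\Omega^1_{U_b})$. Pulling back to the curve $C$ identifies this map, up to a nonzero scalar, with multiplication by $\sigma$:
\[
T_bB=H^0(L|C)\longrightarrow H^0((K_J\otimes L)|C)=H^0(K_C).
\]
This is injective. So the kernel of $\omega$ consists of the vectors tangent to $U_b$ which are annihilated by a certain $N$-dimensional space of invariant $1$-forms.
\end{proof}

\begin{lemma}\label{K3}
If $J$ is a $K3$ surface, then $X\dashrightarrow\hat P$ is the Iitaka fibration of $X$.
\end{lemma}

\begin{proof}
In this case $a_i=m_i$ and $e_i=h\geq2$. Since $S$ is not a $K3$ surface, some $m_i$ is greater than one. So $\hat P\to P$ has degree greater than one, and is ramified along some prime divisor $Z$. As $\hat P$ is a weighted projective space, $Z$ is ample. Its image $Z_0\subset P$ is defined by a condition on $C\cap G_1$ or on $C\cap G_2$. By Bertini's theorem and the freedom to choose $s_1$ in the proof of Lemma \ref{members}, the general curve in $Z_0$ is smooth.

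Let $Y$ be the moduli space of semistable sheaves on $J$ with Mukai vector $(0,L,1-g)$, for a generic polarization. Let $\rho\colon Y\to P$ be the support map. Over the smooth curves, $Y$ is the relative Jacobian. We use three known facts about $Y$.
\begin{enumerate}
\item It is an irreducible symplectic variety, so that $K_Y=0$ \cite{KLS,PR}.
\item Since $\dim Y=2g>10$, its singular locus has codimension at least four \cite{KLS}, and so its singularities are terminal \cite{N}.
\item The map $\rho$ is equidimensional \cite{Sch}.
\end{enumerate}

The isogeny in the last proof gives a generically finite map $X\to Y$ over $P$. We may assume that this map and $X\to\hat P$ are morphisms. The pullback of the volume form of $Y$ has an effective divisor $R$, which represents $K_X$.

Let $D$ be a component of the preimage of $Z$ in $X$. If $D$ is contracted in $Y$, then $D\leq R$ by (2). Otherwise, by (3), its image is a divisor dominating $Z_0$, along which $\rho$ is generically smooth. Then $D$ dominates $Z$, and so it has multiplicity at least two in the pullback of $Z_0$. Hence $X\to Y$ is ramified along $D$, and again $D\leq R$.

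It follows that a multiple of $K_X$ is the sum of an effective divisor and the pullback of an ample divisor on $\hat P$. The general fiber over $\hat P$ has Kodaira dimension zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
By Lemma \ref{forms} and (\ref{gN}), the surface $J$ is a $K3$ surface if and only if the nonzero $2$-forms on $X$ are generically nondegenerate. So either both of $J$ and $J'$ are $K3$ surfaces or neither is. In the first case Lemma \ref{K3} applies.

In the second case, the kernel of a nonzero $2$-form is a nonzero foliation. Its leaf through a very general point is a coset of a nontrivial analytic subgroup of a Jacobian. That Jacobian is simple, by Lemma \ref{monodromy}. So the Zariski closure of the leaf is the fiber through the point. This description of the fibers is birationally invariant.
\end{proof}

\begin{corollary}\label{nothilb}
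If $h\geq2$, then $M$ is not birational to $\Hilb^nW$ for any smooth projective surface $W$.
\end{corollary}

\begin{proof}
Suppose that it were. By Lemma \ref{forms}, we would have $q(W)=0$ and $p_g(W)>0$. Then $\Hilb^nW$ has a generically nondegenerate $2$-form, so $g=N=n$ and Lemma \ref{K3} applies. Since $\kappa(\Hilb^nW)=n\,\kappa(W)$, the surface $W$ is properly elliptic. The general fiber of the Iitaka fibration of $\Hilb^nW$ is therefore birational to a product of $n$ elliptic curves. This contradicts Lemma \ref{monodromy}.
\end{proof}

\section{Classification of birational maps.}

We now allow all $r\geq1$ and all $h\geq1$. Let $S$ and $S'$ be simply connected nodal projective elliptic surfaces of Kodaira dimension one with $p_g>0$. Let $M=M(S,H;v)$ and $M'=M(S',H';v')$. We assume that $c_2$ exceeds a bound depending only on $(S,H,r,c_1)$, and likewise for $c_2'$. By an \emph{anti-equivalence} we mean an equivalence composed with the derived dual. Here are the main results.

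\begin{theorem}\label{main}
The moduli spaces $M$ and $M'$ are birational if and only if there is an equivalence or anti-equivalence $\Psi$ from $D^b(S)$ to $D^b(S')$ with $\Psi(v)=v'$.
\end{theorem}

\begin{theorem}\label{maps}
Suppose that $h\geq2$. For every birational map $\varphi\colon M\dashrightarrow M'$ there is an equivalence or anti-equivalence $\Psi$ such that $\varphi(E)\cong\Psi(E)$ for general $E\in M$. Conversely, every equivalence or anti-equivalence with $\Psi(v)=v'$ induces, after a shift, a birational map $M\dashrightarrow M'$.
\end{theorem}

We begin with the first half of Theorem \ref{maps}. If $h'=1$, then $M'$ is birational to a Hilbert scheme, as we recall in the proof of Theorem \ref{main} below. So $h'\geq2$ by Corollary \ref{nothilb}.

By Theorem \ref{invariance} we may identify $K$ with $K'$. Then $\varphi$ is a birational map between the generic fibers $T$ and $T'$, which are torsors under $\Jac(C_K)$ and $\Jac(C'_K)$. It is therefore an isomorphism, and its linear part is an isomorphism of the two Jacobians. By Lemma \ref{monodromy}, each Jacobian has only one principal polarization. The Torelli theorem over $K$, in Serre's form \cite{Se}, now gives a $K$-isomorphism $\psi\colon C_K\to C'_K$ and a sign $\epsilon=\pm1$ such that the linear part of $\varphi$ is $\epsilon\psi_*$.

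\begin{lemma}\label{surface}
The map $\psi$ is the restriction of an isomorphism $J\to J'$, defined over $\C$, which respects the elliptic fibrations.
\end{lemma}

\begin{proof}
We may view $\psi$ as a birational map $\Gamma\dashrightarrow\Gamma'$. Since $p_g>0$, the surface $J$ is not uniruled. By Lemma \ref{universal}(i), it is therefore the maximal rationally connected quotient of $\Gamma$. The same holds for $J'$, so $\psi$ descends to a birational map $J\dashrightarrow J'$. Both surfaces are minimal and of nonnegative Kodaira dimension, so this map is an isomorphism. It takes $L$ to $L'$.

By symmetry we may suppose that $h'\leq h$. A general fiber $f'$ of $J'$ satisfies $L\cdot f'=h'$. By (\ref{big}) it is not horizontal in $J$.
\end{proof}

We identify $J$ with $J'$, and $C_K$ with $C'_K$. Let $J^0$ be the complement of the fibers $G_i$ and $G_i'$. If $G$ is one of these fibers, let $a$ and $a'$ be the orders of $\cJ$ and $\cJ'$ along $G$, and let $k=\operatorname{lcm}(a,a')$. Let $\cJ^\natural$ be the root stack of $J$ with these orders $k$. It maps to both $\cJ$ and $\cJ'$, and so it carries the gerbe $\gamma=\alpha'\alpha^{-\epsilon}$. Let $\cC^\natural$ be the preimage of $C_K$. We regard the points of $T(\bar K)$ and $T'(\bar K)$ as twisted line bundles, and pull them back to $\cC^\natural_{\bar K}$.

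\begin{lemma}\label{twist}
There is a $\gamma$-twisted line bundle $\cA$ on $\cJ^\natural$ such that
\[
\varphi(\cN)\cong\cN^{\epsilon}\otimes\cA\quad\text{on }\cC^\natural_{\bar K},\qquad\text{for all }\cN\in T(\bar K).
\]
\end{lemma}

\begin{proof}
Since $\varphi$ has linear part $\epsilon$, the isomorphism class of the $\gamma$-twisted line bundle $\cA_0=\varphi(\cN)\otimes\cN^{-\epsilon}$ does not depend on $\cN$. It is Galois invariant, because $\varphi$ is defined over $K$. The automorphisms of $\cA_0$ are scalars, so the obstruction to descending it to $K$ is a class $\beta\in\Br K$. Up to sign, $\beta$ has the same image as $\gamma$ in $\Br K(C_K)$.

By Lemma \ref{universal}(iii), both classes vanish. Thus $\cA_0$ is defined over $K$, and there exists a $\gamma$-twisted line bundle on the smooth surface $J^0$. By Lemma \ref{universal}(ii), we can choose it to agree with $\cA_0$ on $C_K\cap J^0_K$. Extend it to a coherent twisted sheaf on the smooth stack $\cJ^\natural$ and take the double dual. The result is a twisted line bundle $\cA$.

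Now $\cA|\cC^\natural$ and $\cA_0$ differ by a divisor, defined over $K$, which is supported over the fibers $G$. The reduced preimage of each $G$ meets $\cC^\natural$ in a single reduced point, again by Lemma \ref{universal}(ii). After twisting $\cA$ by multiples of these preimages, we have $\cA|\cC^\natural\cong\cA_0$.
\end{proof}

\begin{lemma}\label{orders}
Along each fiber $G$ we have $a=a'$. Hence $\cJ=\cJ^\natural=\cJ'$.
\end{lemma}

\begin{proof}
The simple $\alpha$-twisted sheaves at the points of $\cJ^\natural$ over $G$ form an \'etale $\Z/k$-torsor over $G$. It is induced from the cover $\hat G\to G$ of Lemma \ref{local} by the inclusion $\Z/a\subset\Z/k$; if $a=1$ we take $\hat G=G$. Since $\hat G$ is connected, each component of this torsor has degree $a$ over $G$. In the same way, the components of the torsor attached to $\alpha'$ have degree $a'$. The operation $\cN\mapsto\cN^\epsilon\otimes\cA$ is an isomorphism between these two covers of $G$.
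\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Define a functor $\Theta$ from $D^b(\cJ,\alpha)$ to $D^b(\cJ,\alpha')$ by
\[
\Theta(\mathcal F)=
\begin{cases}
\mathcal F\otimes\cA,&\text{if }\epsilon=1,\\
R\mathcal Hom(\mathcal F,\cA\otimes L^{-1})[1],&\text{if }\epsilon=-1.
\end{cases}
\]
It takes a twisted line bundle $\cN$ on a curve in $|L|$ to $\cN^\epsilon\otimes\cA$. By Lemmas \ref{twist} and \ref{orders}, the functor $\Psi=\Phi'\circ\Theta\circ\Phi^{-1}$ induces $\varphi$.

For the converse we use the description of equivalences due to Bridgeland and Maciocia \cite{BrM} and Uehara \cite{U}. For elliptic surfaces of Kodaira dimension one without reducible fibers, every equivalence is a composition of shifts, isomorphisms, twists by line bundles, and Bridgeland's transforms. Each of these functors is relative over the base orbifold, and so is the derived dual. Hence $\Psi$ induces an equivalence or anti-equivalence on every geometric fiber. In particular $h=h'$.

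On a fiber, such a functor takes stable sheaves to shifts of stable sheaves \cite{BK2}, and the shift is constant in a connected family. So, after a shift, $\Psi$ identifies the stacks of stable fiber sheaves of types $(r_0,d_0)$ and $(r_0',d_0')$. This means that $\Phi'^{-1}\circ\Psi\circ\Phi$ is the composition of an isomorphism $\cJ\cong\cJ'$ with a functor of the form $\Theta$. It takes general regular sheaves of class $v$ to regular sheaves of class $v'$, and its inverse does the reverse. Theorem \ref{structure} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first recall what is known when $h=1$. By \cite[Theorem 5.3]{B}, there are an elliptic surface $W$ and an equivalence $D^b(W)\to D^b(S)$ under which $v$ corresponds to a class of rank one. After a twist, this is the class of an ideal sheaf of colength $n$. The surface $W$ is nodal and has the same $p_g$ and multiplicities as $S$. By \cite[Theorem 1.1]{B}, the sheaves of class $v$ which are stable on the general fiber form a variety birational to $\Hilb^nW$. The general point of $M$ is such a sheaf, because restriction to a fiber is smooth, as in the proof of Proposition \ref{general}. Thus $M$ is birational to $\Hilb^nW$. If $r=1$, we take $W=S$.

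By Corollary \ref{nothilb}, the condition $h=1$ is preserved by birational maps. It is also preserved by $\Psi$, which acts on the pair (rank, fiber degree) through $\operatorname{GL}_2(\Z)$. In view of Theorem \ref{maps}, we may therefore assume that $h=h'=1$. It suffices to show that each condition in the theorem implies $W\cong W'$ and $n=n'$.

Suppose that $\Hilb^nW$ and $\Hilb^{n'}W'$ are birational. Then $n=n'$. The Iitaka fibration of $\Hilb^nW$ has base $\Sym^n\PP^1$ and geometric generic fiber $\prod_jW_{t_j}$, where the $t_j$ are algebraically independent. The $j$-invariant of $W$ is nonconstant, so the factors are pairwise nonisogenous. The $n$ projections are therefore the only maps of this product onto elliptic curves with connected fibers. The first projection has field of definition $\C(\PP^1\times\Sym^{n-1}\PP^1)$, and over this field the function field of its target is purely transcendental over $\C(W)$. Hence $W$ and $W'$ are stably birational. They are minimal and not uniruled, so they are isomorphic.

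Suppose instead that $\Psi$ exists. We obtain an equivalence between $D^b(W')$ and $D^b(W)$ matching the classes of the two ideal sheaves, after composing with the derived dual if necessary. Its matrix in $\operatorname{SL}_2(\Z)$ fixes the vector of rank one and degree zero. So it takes a general point of $W'$ to a shift of a stable sheaf of degree $\pm1$ on a fiber of $W$. Taking determinants shows that $W'$ is birational to the relative $\Pic^{\pm1}$ of $W$, and hence to $W$. Thus $W\cong W'$. Finally $n=n'$, because $\chi(v,v)=\chi(\cO_W)-2n$.
\end{proof}

\begin{corollary}
The function field of $M$ determines the category $D^b(S)$, the integer $h$, the geometric genus of $S$ and its multiplicities. It therefore determines the deformation type and the diffeomorphism type of $S$. If $h\geq2$, it also determines the surface $J$.
\end{corollary}

\begin{proof}
For $h\geq2$, the numbers $n_i$ and $a_i$ are recovered in Lemmas \ref{surface} and \ref{orders}, and $m_i=n_ia_i$. For $h=1$, the multiplicities are those of $W$. A simply connected relatively minimal elliptic surface is determined up to deformation by $p_g$ and its multiplicities \cite{FM}.
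\end{proof}

For instance, the spectral surface of the rank two moduli spaces of \cite[II]{F2} has a double fiber, whereas for $c_1=0$ it has a section. So, for $p_g>0$ and in our range of $c_2$, the former spaces are never birational to moduli spaces with trivial determinant.

\begin{corollary}
If $h\geq2$, the maps $\Phi(\cN)\mapsto\Phi(\cN\otimes\cA)$, where $\cA\in\Pic\cJ$ has degree zero on the spectral curves, form a subgroup of finite index in the group of birational automorphisms of $M$. In particular that group is finitely generated and virtually abelian.
\end{corollary}

\begin{proof}
By Lemmas \ref{surface}--\ref{orders}, two birational automorphisms which give the same sign $\epsilon$ and the same automorphism of $J$ differ by a map of this form. Only finitely many automorphisms of $J$ preserve the ample line bundle $L$.
\end{proof}

\end{document}
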